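\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{addendum}{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Disc}{Disc}

\title{A short proof of Glutsyuk's upper bounds of topology\\
of complex polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction, statement of results and plan}

\begin{definition}
A homogeneous polynomial in two complex variables is called {\it generic}
if it is a product of pairwise nonproportional linear forms.
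\end{definition}

Throughout the paper $H(x,y)$ is a complex polynomial of degree $n+1\geq3$,
with highest homogeneous part $h$ and lower terms
$H'=H-h=h_n+\dots+h_0$, where $h_k$ is homogeneous of degree $k$.
The standing assumptions are:

- the polynomial $h$ is generic;

- the differential of $H$ vanishes at the origin.

\noindent
Given a disc that contains the critical values of $H$, we estimate

- the size of a bidisc outside which a level curve $S_t=\{H=t\}$ splits
into $n+1$ punctured discs (Theorem \ref{main});

- the size of the lower terms (Addendum to Theorem \ref{main}).

The problem of bounding the lower terms through the critical values was
posed by Novikov and Yakovenko \cite{ny}. They solved it in one variable.
In two variables they showed that a bound exists for each $h$, without
computing it. Explicit bounds for both quantities are the main theorem of
Glutsyuk's paper \cite{g}, and were applied in \cite{gi} to zeros of
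Abelian integrals. The proof in \cite{g} is the only earlier one known to
us. It passes to polynomials with simple critical values, constructs
special representatives of vanishing cycles, and uses the
Picard--Lefschetz theorem and the connectedness of the intersection graph.
It then needs three separate sets of estimates for a rescaled polynomial.

We give a proof that needs none of these steps. Its topological part is one
Mayer--Vietoris sequence and one count of winding numbers. Its analytic
part is one application each of the inequalities of Harnack and Chebyshev.
The resulting bound is also smaller: its exponents are linear in $n$
instead of cubic.

The second principal result of \cite{g} is a lower bound for the period
determinant, deduced there from the explicit formula of \cite{gdet}.
We give a short deduction of this bound as well.

\subsection{Plan of the paper}

The bounds for topology and lower terms are stated in 1.2, where the
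corresponding theorems of \cite{g} are derived from them. They are proved in
Section 2, which relies on textbook facts only. The bound for the period
determinant is stated in 1.3 and proved in Section 3, independently of
Section 2.

\subsection{Bounds for topology and for lower terms}

We keep the terminology of \cite{g}. Put
$$D_r=\{z\in\cc\ |\ |z|<r\},\qquad D_{X,Y}=D_X\times D_Y.$$

\begin{definition}
For a homogeneous polynomial $g$ let $\|g\|$ be the maximum of $|g|$ on the
unit sphere of $\cc^2$. Put $\|H'\|=\sum_k\|h_k\|$. Let $\theta$ be the
least Fubini--Study distance, that is, the least angle, between two zero
lines of $h$. Put
$$c'=\min(n\theta,1).$$
\end{definition}

\begin{definition}
The {\it topology of $S_t$ is contained in $D_{X,Y}$} if the part of $S_t$
outside this bidisc is the union of $n+1$ disjoint graphs $y=y_i(x)$ of
functions holomorphic in the exterior of $D_X$.
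\end{definition}

{\bf The coordinates.} We use any orthonormal coordinates in which the zero
lines of $h$ have the form
\begin{equation}\label{slopes}
y=c_ix,\qquad |c_i|\leq n,\qquad i=0,\dots,n.
\end{equation}
They exist by an area count, as in \cite{g}. Indeed, (\ref{slopes}) means
that the $y$-axis makes an angle at least $\varphi=\arctan\frac1n$ with each
zero line. Each zero line thus excludes the fraction
$\sin^2\varphi=\frac1{n^2+1}$ of the area of $\mathbb{CP}^1$, and
$n+1<n^2+1$. The coordinates used in \cite{g} satisfy (\ref{slopes}).

\begin{theorem}\label{main}
Let $\|h\|=1$, let the coordinates satisfy (\ref{slopes}), and let all the
critical values of $H$ lie in $\overline D_\rho$, $\rho>0$. Then the
topology of every curve $S_t$ with $|t|\leq\rho$ is contained in $D_{X,Y}$,
where
\begin{equation}\label{xy}
X=(12n)^{2n}(c')^{-n}\rho^{\frac1{n+1}},\qquad Y=40nX.
\end{equation}
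\end{theorem}

\begin{addendum}
Under the same assumptions $\|h_k\|\leq(41n)^{n+1}X^{n+1-k}$ for
$1\leq k\leq n$.
\end{addendum}

\begin{corollary}\label{weak}
Let $H$ be weakly normalized, that is, let $\|h\|=1$ and let the critical
values lie in $\overline D_2$. Then in coordinates satisfying
(\ref{slopes}) the topology of all the curves $S_t$, $|t|\leq5$, is
contained in one bidisc $D_{X,Y}$, and
$$X\leq Y\leq(c')^{-n}n^{14n},\qquad \|H'\|<(c')^{-n^2}n^{17n^2}.$$
\end{corollary}

\begin{proof}
Take $\rho=5$. Since $n\geq2$, we have $12n\leq n^5$, $41n\leq n^7$ and
$5^{1/(n+1)}\leq n$. So $1\leq X\leq(c')^{-n}n^{10n+1}$ and
$Y\leq(c')^{-n}n^{10n+8}$. As $h_0=H(0)$ is a critical value, the Addendum
gives $\|H'\|\leq2+n^{7n+8}X^n\leq2+(c')^{-n^2}n^{16n^2}$.
\end{proof}

\begin{corollary}\label{central}
If $H(0)=0$ and $\|h\|=\|H'\|=1$, then some critical value of $H$ has
modulus at least $(c')^{2n^2}n^{-32n^2}$.
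\end{corollary}

\begin{proof}
Let $\overline D_\rho$, $\rho>0$, contain the critical values, and define
$X$ by (\ref{xy}). Then $n^{7n+8}X\geq1$: this is clear if $X\geq1$, and
follows from the Addendum otherwise. Hence
$(c')^{-n}n^{21n}\rho^{1/(n+1)}\geq1$, and so
$\rho\geq(c')^{2n^2}n^{-32n^2}$.
\end{proof}

Corollary \ref{weak} contains Theorem 1.8 of \cite{g} and its Addendum,
where the bounds are $(c')^{-14n^3}n^{65n^3}$ and $(c')^{-13n^4}n^{64n^4}$.
Corollary \ref{central} contains Theorem 1.15 of \cite{g}, where the bound
is $(c')^{13n^4}n^{-63n^4}$.

\subsection{Bound for the period determinant}

\begin{definition}
The polynomial $H$ is {\it ultra-Morse} if it has $n^2$ distinct critical
values $a_1,\dots,a_{n^2}$. A tuple $\omega_1,\dots,\omega_{n^2}$ of forms
$x^ly^{m+1}dx$ is {\it $d$-standard} if it consists of all such forms with
$l+m\leq n-1$ and, for each $k=1,\dots,n-1$, of $n-k$ forms with
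$l+m=n+k-1$. Its {\it period determinant}, defined up to sign, is
$\Delta(t)=\det(\int_{\delta_j}\omega_i)$, where $t$ is noncritical and the
$\delta_j$ form a basis of $H_1(S_t,\zz)$.
\end{definition}

\begin{theorem}\label{det}
Let $H$ be ultra-Morse and $\|h\|=1$. In any orthonormal coordinates there
is a $d$-standard tuple for which
$$|\Delta(t)|\geq n^{-6n^3}\prod_{i=1}^{n^2}|t-a_i|.$$
\end{theorem}

In particular, if $|t-a_i|\geq c''/(4n^2)$ for some $c''>0$ and all $i$, then
$|\Delta(t)|\geq(c'')^{n^2}n^{-8n^3}$. This implies the bound
$(c')^{6n^3}(c'')^{n^2}n^{-62n^3}$ of \cite[Subsection 1.8]{g}.

\section{Bounds for topology. Proof of Theorem \ref{main}}

\subsection{Plan of the proof}

Write $h=\lambda\prod_{i=0}^n(y-c_ix)$. Then
\begin{equation}\label{apriori}
(n+1)^{-(n+1)}\leq|\lambda|\leq1,\qquad
\frac{c'}n\leq|c_i-c_j|\leq2n\quad(i\neq j).
\end{equation}
The first pair of inequalities holds because $\lambda=h(0,1)$ and
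$|y-c_ix|\leq n+1$ on the unit sphere. The second holds by (\ref{slopes})
and because the angle metric in the slope coordinate $c$ is
$|dc|/(1+|c|^2)\leq|dc|$.

By the {\it roots} of $H(x,y)=t$ we always mean its $n+1$ roots in $y$,
counted with multiplicity. The object we study is the {\it branch set}
$$E=\{x\in\cc\ |\ H(x,y)=t\ \text{has a multiple root for some}\
|t|\leq\rho\}.$$
It is the projection of $\{H_y=0,\ |H|\leq\rho\}$ to the $x$-axis. It
contains $0$, since the origin is a critical point.

The origin is the only common zero of $h$ and $h_y$, and hence, by Euler's
identity, the only common zero of $h_x$ and $h_y$. Therefore
\begin{equation}\label{proper}
\text{the maps}\ (H,H_y)\ \text{and}\ \nabla H=(H_x,H_y)\
\text{from}\ \cc^2\ \text{to}\ \cc^2\ \text{are proper}.
\end{equation}
In particular, $E$ is compact.

Suppose that $E\subset\overline D_r$ and $|t|\leq\rho$. The polynomial
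$x^{-n-1}(H(x,xw)-t)$ in $w$ has leading coefficient $\lambda$ and depends
holomorphically on $x$ in the simply connected domain
$\{|x|>r\}\cup\{\infty\}$. It equals $h(1,w)$ at $x=\infty$, and its roots
are simple throughout the domain. So the roots of $H(x,y)=t$ over $|x|>r$
are
\begin{equation}\label{branches}
y_i(x)=xw_i(x),\qquad w_i(\infty)=c_i,\qquad i=0,\dots,n,
\end{equation}
where the $w_i$ are holomorphic in $\{|x|>r\}\cup\{\infty\}$ and the
differences $w_i-w_j$, $i\neq j$, have no zeros there.

The proof rests on two lemmas, proved in 2.3 and 2.4.

\begin{lemma}\label{line}
If a real line in the $x$-plane does not meet $E$, then $E$ lies on one
side of it.
\end{lemma}

\begin{lemma}\label{spread}
Let $E\subset\overline D_r$, $r>0$. If $|x|\leq r$ and $|t|\leq\rho$, then
any two roots of $H(x,y)=t$ differ by at most $18nr$.
\end{lemma}

Let $r=\max_E|x|$. By the first lemma, the discriminant of $H$ in $y$ is at
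least of order $r^{n^2+n}$ somewhere on $E$. By the second, it is at most of
order $\rho r^{n^2-1}$ everywhere on $E$. This bounds $r$.

Two ideas here come from \cite[Subsections 2.1 and 2.5]{g}: that topology
prevents the branch points from being separated (there by a circle), and
that the discriminant controls them. Lemma \ref{line} is an analogue of the
classical fact that a lemniscate $\{|p(z)|\leq\rho\}$ containing all the
critical points of $p$ is connected. Projecting zeros to a line in order to
apply Chebyshev's inequality is P\'olya's device \cite{p}.

\subsection{Size of the branch set. Proof of Theorem \ref{main} and
Addendum modulo Lemmas \ref{line} and \ref{spread}}

We first show that $r=\max_E|x|$ is less than $X$. We may assume that $r>0$
and, after rotating the coordinate $x$, that $r\in E$. Let $y_0,\dots,y_n$
be the roots of $H(x,y)=0$, and put
$$\Sigma(x)=\prod_{i\neq j}(y_i-y_j),\qquad N=n(n+1).$$
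Being symmetric in the roots, $\Sigma$ is a polynomial in $x$. By
(\ref{branches}), it has degree $N$ and leading coefficient
$\prod_{i\neq j}(c_i-c_j)$. Let $x_1,\dots,x_N$ be its zeros.

By Chebyshev's inequality, a monic polynomial of degree $N$ has modulus at
least $(r/4)^N$ somewhere on $[0,r]$. Choose $u\in[0,r]$ with
$\prod_l|u-\re x_l|\geq(r/4)^N$. Since $0,r\in E$, Lemma \ref{line} gives a
point $x\in E$ with $\re x=u$. At this point $|x-x_l|\geq|u-\re x_l|$, so by
(\ref{apriori})
\begin{equation}\label{lower}
|\Sigma(x)|\geq\Big(\frac{c'r}{4n}\Big)^{n(n+1)}.
\end{equation}

For the same $x$ put $p(y)=H(x,y)/\lambda=\prod_i(y-y_i)$, and let
$\eta_1,\dots,\eta_n$ be the zeros of $p'$. Then
$$|\Sigma(x)|=\prod_i|p'(y_i)|=(n+1)^{n+1}\prod_{k=1}^n|p(\eta_k)|.$$
Since $x\in E$, one of the factors $|p(\eta_k)|$ is at most
$\rho/|\lambda|\leq(n+1)^{n+1}\rho$. By the Gauss--Lucas theorem the
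$\eta_k$ lie in the convex hull of the $y_i$. So each of the other $n-1$
factors is at most $(18nr)^{n+1}$, by Lemma \ref{spread}. Comparing with
(\ref{lower}) and taking the root of degree $n+1$, we get
$$\Big(\frac{c'r}{4n}\Big)^n\leq(n+1)^2\rho^{\frac1{n+1}}(18nr)^{n-1},
\qquad\text{that is,}\qquad r\leq\frac{(n+1)^2}{18n\cdot2^n}\,X<X.$$

Let $|t|\leq\rho$. By (\ref{branches}), the curve $S_t$ consists of $n+1$
disjoint holomorphic graphs over $|x|>r$, and in particular over
$|x|\geq X$. It remains to show that $|y|<Y$ on $S_t$ whenever $|x|\leq X$.

The arithmetic mean of the roots of $H(x,y)=t$ is read off from the
coefficient of $y^n$. It equals $\alpha x+\beta$, where $\alpha$ and $\beta$
do not depend on $t$. Here $\alpha$ is the mean of the $c_i$, so
$|\alpha|\leq n$. By Lemma \ref{spread} with the radius $X$, every root
over $|x|\leq X$ lies within $18nX$ of this mean. For $x=0$ and the critical
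value $t=H(0)$ one of the roots is $0$, so $|\beta|\leq18nX$. Hence all the
roots over $|x|\leq X$ satisfy
$$|y|\leq nX+18nX+18nX<Y.$$
Theorem \ref{main} is proved.

Now factor $H-H(0)=\lambda\prod_i(y-y_i)$, with $y_i$ the roots for
$t=H(0)$. On the ball of radius $X$ about the origin this gives
$|H-H(0)|\leq(X+Y)^{n+1}\leq(41nX)^{n+1}$. Cauchy's inequalities on the
complex lines through the origin yield $\|h_k\|X^k\leq(41nX)^{n+1}$ for
$k\geq1$. The Addendum is proved. \qed

\subsection{Separating lines. Proof of Lemma \ref{line}}

The position of the origin plays no role in this lemma. So we may rotate
and translate $x$ to make the line the real axis. By (\ref{proper}), there
is an $\e>0$ such that $H_y\neq0$ whenever $|\im x|<\e$ and $|H|<\rho+\e$.
Put
$$T=\{|H|<\rho+\e\},\qquad U_\pm=\{x\in\cc\ |\ \pm\im x>-\e\},\qquad
T_\pm=T\cap(U_\pm\times\cc).$$

Let $A$ be a connected component of $T_\pm$. For
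$(x,t)\in U_\pm\times D_{\rho+\e}$ consider those roots $y$ of $H(x,y)=t$
for which $(x,y)\in A$. Since the roots vary continuously, their number is a
constant, which we denote $\deg A\geq1$. For the same reason the product
$f_A(x,y)=\prod(y-y_j)$, taken over these roots for $t=0$, is continuous on
$U_\pm\times\cc$. Its zero set is $A\cap S_0$.

Let $p_\pm$ be the number of components of $T_\pm$. Their degrees add up to
$n+1$. It suffices to prove that one of the numbers $p_\pm$ equals $n+1$.
Indeed, all the components on that side then have degree one. So all the
roots are simple there, and that half-plane does not meet $E$.

\medskip
{\bf Step 1: $T$ is connected and $H_1(T,\zz)=0$.}
We use the usual gradient flow. Along the vector field
$$v=-\frac{H\,\overline{\nabla H}}{1+|\nabla H|^2}\qquad\text{one has}\qquad
\dot H=-\frac{|\nabla H|^2}{1+|\nabla H|^2}\,H.$$
Thus $|H|$ does not increase. Since $|v|\leq|H|$, the flow is defined for
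all positive times, and it maps $T$ into itself. All the critical points lie
in the open set $T$, so by (\ref{proper}) $|\nabla H|$ is bounded away from
zero outside $T$. Therefore $|H|$ decays at a uniform exponential rate
outside $T$, and the flow carries any compact set into $T$ in finite time.

A 1-cycle in $T$, or a difference of two points of $T$, bounds a chain in
$\cc^2$. Its image under the flow for a large time is homologous to it in
$T$, and bounds in $T$. This proves Step 1.

\medskip
{\bf Step 2: $H_1(T_\pm,\zz)=0$ and $p_++p_-=n+2$.}
By the choice of $\e$, the map $(x,H)$ makes $T_+\cap T_-$ an unbranched
covering of degree $n+1$ of the convex set
$(U_+\cap U_-)\times D_{\rho+\e}$. So $T_+\cap T_-$ has $n+1$ components,
all contractible. Together with Step 1, this turns the Mayer--Vietoris
sequence of $T=T_+\cup T_-$ into
$$0\to H_1(T_+)\oplus H_1(T_-)\to0\to\zz^{n+1}\to\zz^{p_++p_-}\to\zz\to0.$$
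This proves Step 2.

\medskip
{\bf Step 3: every component $A$ of $T_+$ meets every component $B$ of
$T_-$.}
Suppose that $A\cap B=\emptyset$. Take $R>\max_E|x|$ and put
$\Theta=[-R,R]\cup\partial D_R$. Let $\gamma_+$ and $\gamma_-$ be the
positively oriented boundaries of the upper and lower halves of $D_R$, so
that $\gamma_++\gamma_-=\partial D_R$. The curve $S_0$ is an unbranched
covering over $\Theta$, and over $\partial D_R$ it consists of the $n+1$
graphs (\ref{branches}).

Take the part of $A\cap S_0$ lying over $\gamma_+$. Over the upper
semicircle it consists of the upper halves of $\deg A$ of these graphs.
Adding their lower halves, we get a covering $Z_A\subset S_0$ of $\Theta$ of
degree $\deg A$. In the same way extend the part of $B\cap S_0$ lying over
$\gamma_-$ to a covering $Z_B\subset S_0$ of $\Theta$. The two coverings are
disjoint over $[-R,R]$, hence everywhere. So the function
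$$\phi(x)=\prod_{(x,y)\in Z_A}\ \prod_{(x,y')\in Z_B}(y-y'),\qquad
x\in\Theta,$$
is continuous and has no zeros.

On $\gamma_-$ we have $\phi(x)=\prod_{(x,y)\in Z_A}f_B(x,y)$. So the winding
number of $\phi$ along $\gamma_-$ equals that of $f_B$ along the full
preimage of $\gamma_-$ in $Z_A$. This preimage is a 1-cycle in
$T_-\setminus B$, a union of components of $T_-$ on which $f_B$ has no
zeros. By Step 2 the cycle bounds there, so the winding number is zero.
Exchanging the roles of $A$ and $B$, we see that the winding number of
$\phi$ along $\gamma_+$ is zero too. Hence it is zero along $\partial D_R$.

But on $\partial D_R$ each factor of $\phi$ has the form
$x(w_i(x)-w_j(x))$, where $w_i-w_j$ has no zeros in
$\{|x|\geq R\}\cup\{\infty\}$. Each factor therefore has winding number
one, and $\phi$ has winding number $\deg A\cdot\deg B>0$. This contradiction
proves Step 3.

\medskip
Each of the $n+1$ components of $T_+\cap T_-$ lies in exactly one
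intersection $A\cap B$. By Steps 3 and 2,
$$p_+p_-\leq n+1=p_++p_--1,\qquad\text{that is,}\qquad
(p_+-1)(p_--1)\leq0.$$
So one of the numbers $p_\pm$ is $1$ and the other is $n+1$. Lemma
\ref{line} is proved. \qed

\subsection{Distances between roots. Proof of Lemma \ref{spread}}

Fix $t$, and let $d(x)$ be the diameter of the set of roots of $H(x,y)=t$.
The function $d$ is continuous. Outside the finite set where roots collide,
it is locally a maximum of moduli of holomorphic functions. Hence it is
subharmonic in $\cc$, and
$$m(s):=\max_{|x|\leq s}d(x)=\max_{|x|=s}d(x).$$
Put $M=m(r)/r$. We have to show that $M\leq18n$.

For $i\neq j$ the function $g=w_i-w_j$ from (\ref{branches}) is holomorphic
and has no zeros in $\{|x|>r\}\cup\{\infty\}$. Since $|g(x)|\leq d(x)/|x|$,
the maximum principle gives $|g|\leq M$. Thus $\log(M/|g|)$ is a nonnegative
harmonic function of $r/x$ in the unit disc. By Harnack's inequality, on the
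circle $|r/x|=\frac13$ it is at least half of its value at the center.
With (\ref{apriori}), this reads
$$|g(x)|^2\leq M|c_i-c_j|\leq2nM\qquad\text{for}\ |x|=3r.$$
Consequently $Mr=m(r)\leq m(3r)\leq3r\sqrt{2nM}$, and so $M\leq18n$.
Lemma \ref{spread} is proved. This completes the proof of Theorem
\ref{main} and its Addendum. \qed

\section{Bound for the period determinant. Proof of Theorem \ref{det}}

As in \cite{g}, the starting point is the explicit formula of \cite{gdet}.
We quote it from \cite[Subsection 1.8]{g}, taking absolute values. For an
ultra-Morse $H$ and a $d$-standard tuple,
\begin{equation}\label{formula}
|\Delta(t)|=C_n|\Disc h|^{\frac12-n}\prod_{k=1}^{n-1}|P_k|
\prod_{i=1}^{n^2}|t-a_i|,
\end{equation}
$$C_n=\frac{(2\pi)^{\frac{n(n+1)}2}(n+1)^{\frac{n^2+n-4}2}((n+1)!)^n}
{\prod_{m=1}^{n-1}(m+n+1)!}.$$
Here $\Disc h$ is the discriminant of the binary form $h$; it equals
$\lambda^{2n}\prod_{i<j}(c_i-c_j)^2$ when $h=\lambda\prod(y-c_ix)$. The
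number $P_k$ is the determinant formed by the coefficients of the following
$n+k$ homogeneous polynomials of degree $n+k-1$:

- the $2k$ polynomials $x^jy^{k-1-j}h_x$ and $x^jy^{k-1-j}h_y$,
$0\leq j<k$;

- the $n-k$ monomials $\frac{m_s+1}{n-s+1}x^{l_s}y^{m_s}$,
$1\leq s\leq n-k$, where $x^{l_s}y^{m_s+1}dx$ are the forms of the tuple
with $l_s+m_s=n+k-1$.

We compare $P_k$ with the Sylvester matrix $\mathcal S$ of $h_x$ and $h_y$.
Its $2n$ rows are the coefficient vectors of $x^jy^{n-1-j}h_x$ and
$x^jy^{n-1-j}h_y$, $0\leq j<n$. By the classical formula for the
discriminant,
$$|\det\mathcal S|=(n+1)^{n-1}|\Disc h|\geq|\Disc h|.$$
On the torus $|x|=|y|=1$ we have $|h|\leq2^{(n+1)/2}$. By Parseval's
identity, each row of $\mathcal S$ has Euclidean length at most
$(n+1)2^{(n+1)/2}\leq n^{2n}$. By Hadamard's inequality, every minor of
$\mathcal S$ has modulus at most $n^{4n^2}$. In particular,
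$|\Disc h|\leq n^{4n^2}$.

The first $2k$ polynomials in the definition of $P_k$, multiplied by
$y^{n-k}$, are rows of $\mathcal S$. The Laplace expansion of
$\det\mathcal S$ along these rows has at most $4^n$ terms. Hence the
coefficient matrix of these $2k$ polynomials has a $2k\times2k$ minor of
modulus at least $4^{-n}n^{-4n^2}|\Disc h|$. Choose as $x^{l_s}y^{m_s}$ the
$n-k$ monomials of degree $n+k-1$ whose columns this minor does not use.
Since $\frac{m_s+1}{n-s+1}\geq\frac1n$, we get
$$|P_k|\geq(4n)^{-n}n^{-4n^2}|\Disc h|\geq n^{-6n^2}|\Disc h|.$$
Making this choice for every $k$ defines a $d$-standard tuple.

Finally, $(m+n+1)!\leq(2n)^m(n+1)!$ for $m<n$, so
$C_n\geq(2n)^{-n(n-1)/2}\geq n^{-n^2}$. The constant factor in
(\ref{formula}) is therefore at least
$$n^{-n^2}\,|\Disc h|^{-\frac12}\,n^{-6n^2(n-1)}
\geq n^{-6n^3+3n^2}\geq n^{-6n^3}.$$
Theorem \ref{det} is proved. \qed

\end{document}
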